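\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{\ii\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A short proof of the injectivity theorem]
{A short proof of the injectivity theorem for higher direct images
on snc K\"ahler spaces}
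\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J25 (primary), 32Q15, 14B05 (secondary)}

\begin{abstract}
We give a short proof of the injectivity theorem of Chan, Choi and
Matsumura for higher direct images under proper locally K\"ahler
morphisms. It covers log smooth pairs $(X,D)$, simple normal crossing
pairs $(Y,D_Y)$ in $X$, and the version with multiplier ideal sheaves.
Cohomology classes on the log canonical centers are represented by
holomorphic forms whose conjugates remain $\dbar$-closed when cut off
near the boundary and near the zeros of the given section. The induction
over the centers then needs only the pull-back of holomorphic forms,
Cauchy's formula and one orthogonal projection.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the two theorems below, by which Chan,
Choi and Matsumura \cite{CCM24} settled Fujino's conjecture on injectivity
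in the relative setting. Throughout, $\pi\colon X\to\Delta$ is a proper
holomorphic map from a complex manifold to an arbitrary analytic space. It
is assumed to be \emph{locally K\"ahler}, meaning that $\Delta$ is covered
by open sets with K\"ahler preimages. The log canonical (lc) centers of a
reduced simple normal crossing (snc) divisor are the connected components
of the intersections of its components. We count the connected components
of $X$ among them.

\begin{thm}[Injectivity for log smooth pairs]\label{thm:X}
Let $D$ be a reduced snc divisor on $X$, and let $(F,h_F)$ and $(M,h_M)$
be line bundles with smooth Hermitian metrics satisfying
\begin{equation}\label{eq:curv}
 \ii\Theta_{h_F}(F)\ge 0,\qquad
 \ii\Theta_{h_M}(M)\le C\,\ii\Theta_{h_F}(F)
\end{equation}
for a constant $C>0$. If $s\in H^0(X,M)$ does not vanish identically on
any lc center of $(X,D)$, then for all $q\geq 0$ the map
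\[
 \otimes s\colon R^q\pi_*(K_X\otimes D\otimes F)\longrightarrow
 R^q\pi_*(K_X\otimes D\otimes F\otimes M)
\]
is injective.
\end{thm}

\begin{thm}[Injectivity for snc pairs]\label{thm:Y}
In addition, let $Y$ be a divisor such that $Y+D$ is reduced and snc, and
suppose that $s$ does not vanish identically on any lc center of
$(X,Y+D)$. Put $K_Y=(K_X\otimes Y)|_Y$, and denote other restrictions to
$Y$ by a subscript. Then for all $q\geq 0$ the map
\[
 \otimes s_Y\colon R^q\pi_{Y*}(K_Y\otimes D_Y\otimes F_Y)\longrightarrow
 R^q\pi_{Y*}(K_Y\otimes D_Y\otimes F_Y\otimes M_Y)
\]
is injective.
\end{thm}

Taking $\pi$ to be the Remmert reduction and using Cartan's Theorem B, one
recovers the global statement of \cite{CCM24}.

\begin{cor}
If $X$ is a holomorphically convex K\"ahler manifold, both theorems hold
with cohomology groups in place of higher direct images.
\end{cor}

The extension to singular metrics given in \cite{CCM24} is proved in
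Section \ref{sec:singular}. We deduce Theorems \ref{thm:X} and \ref{thm:Y}
from a statement in which $M$ and $s$ do not appear. It has the shape of
Ambro's theorem \cite{Amb14} on restriction to an open set.

\begin{thm}[Injectivity of restriction]\label{thm:U}
Let $D$ and $Y+D$ be reduced snc divisors on $X$. Let $(F,h)$ be a smooth
Hermitian line bundle and $f$ a smooth real function on $X$ with
\begin{equation}\label{eq:f}
 \ii\Theta_h(F)+\ddb f\ \ge\ \ii\,\partial f\wedge\dbar f .
\end{equation}
Let $\cQ$ be $K_X\otimes D\otimes F$
\textup(resp.~$K_Y\otimes D_Y\otimes F_Y$\textup), and suppose that
$U=\{f\ne0\}$ is dense in every lc center of $(X,D)$ \textup(resp.~in every
lc center of $(X,Y+D)$ lying in $Y$\textup). If $\beta\in H^q(X,\cQ)$
restricts to zero on $U$, then the germ of $\beta$ in $(R^q\pi_*\cQ)_t$ is
zero for every $t\in\Delta$.
\end{thm}

We recall the earlier work. Koll\'ar \cite{Kol86} proved injectivity for
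semi-ample line bundles on projective manifolds, and mixed Hodge theory
extends his theorem to lc pairs \cite{EV92,Amb03,Fuj11}. For semi-positive
bundles and $D=0$, the compact case is due to Enoki \cite{Eno93} and the
relative case to Takegoshi \cite{Tak95}; see \cite{Fuj13,Mat22} for
singular metrics. Fujino asked for the case $D\neq0$ in
\cite[Problem 1.8]{Fuj13} and \cite[Conj.~2.21]{Fuj17}. On compact
manifolds, it was obtained for smooth $D$ by Matsumura \cite{Mat19} (see
also \cite{CC23}), and in general by Cao--P\u aun \cite{CP23} and by
Chan--Choi--Matsumura \cite{CCM23}. To our knowledge, \cite{CCM24} contains
the only earlier proof of Theorems \ref{thm:X} and \ref{thm:Y}.

\subsection*{Outline of the proof}
The weight filtration reduces Theorem \ref{thm:U} to classes $\beta$ that
come from the lc centers of one codimension. On each center, such a class
is represented by $\omega^q\wedge v$, where $\omega$ is a K\"ahler form and
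$v$ is a holomorphic form that we call \emph{flat}. Let $Rv$ be the
alternating sum of the pull-backs of these forms to the centers of the next
codimension. An orthogonal projection lets us arrange that $Rv=0$. We then
integrate $\beta$ against the conjugate of $v$, cut off inside $U$. Cauchy's
formula shows that the only boundary term is a pairing with $Rv$, and we
conclude that $v=0$.

Several of these ideas are borrowed. The induction over the centers and the
projection are the strategy of \cite{CCM23,CCM24}, which builds on
\cite{Mat19}, and $R$ corresponds under the Hodge star operator to the
harmonic residue of \cite{CCM24}. The representation of classes by
holomorphic forms is the hard Lefschetz theorem of
\cite{Eno93,Tak95,DPS01}; see \cite{Wu19} for the fact that these forms are
closed for the Chern connection. The proof is shorter than that of
\cite{CCM24} for four reasons.
\begin{itemize}
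\item The function $f=|s|^2$ is put into the weight and treated like an
exhaustion function. No harmonic theory on $F\otimes M$ is needed.
\item Flatness involves neither a K\"ahler metric nor a growth condition.
It is therefore preserved by pull-back, and the connecting morphism never
leaves the space of flat forms. No harmonic spaces on sublevel sets are
needed.
\item Cauchy's formula replaces both the residue calculus of adjoint ideal
sheaves and the twisted Bochner--Kodaira formula.
\item The sheaves on $X$ and on $Y$ are handled at once, so the proof of
Theorem \ref{thm:Y} does not pass through singular metrics.
\end{itemize}
The only results we quote are the classical facts in Section
\ref{sec:facts}, together with some standard properties of Poincar\'e
metrics and $L^2$ norms in Section \ref{sec:singular}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminary results}

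\subsection{Notation and assumptions}
Fix $t\in\Delta$, and embed a neighborhood of $t$ as a closed subspace of a
ball centered at $t=0$. By \emph{shrinking} we mean passing to a smaller
concentric ball, rescaled to radius $1$, and to its preimage. We may thus
assume that $\pi$ maps $X$ properly to the unit ball, and that $X$ is
relatively compact in a K\"ahler manifold $(X_0,\omega_0)$ on which all the
data are defined. We use the following notation.
\begin{itemize}
\item $n=\dim X$, and $\partial_h$ is the $(1,0)$-part of the Chern
connection of $(F,h)$.
\item $\Phi=(1-|\pi|^2)^{-1}$ is a smooth plurisubharmonic exhaustion of
$X$, and $X'=\{\Phi<2\}$. Both $X$ and $X'$ are holomorphically convex
neighborhoods of $\pi^{-1}(t)$.
\item $\omega=\omega_0+\ddb\Phi^2$. This K\"ahler metric is complete, since
$|d\Phi|_\omega$ is bounded.
\item $E=E_1+\dots+E_r$ is $D$ in the first case of Theorem \ref{thm:U} and
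$Y+D$ in the second. For $I\subset\{1,\dots,r\}$ we put
$E_I=\bigcap_{j\in I}E_j$, with $E_\emptyset=X$. These manifolds may be
disconnected or empty.
\item $\Sigma$ is the set of all $I$ in the first case, and the set of
those $I$ that contain the index of a component of $Y$ in the second. In
both cases, a superset of a member of $\Sigma$ lies in $\Sigma$. We put
$\Sigma_\sigma=\{I\in\Sigma:|I|=\sigma\}$.
\end{itemize}

\subsection{Dolbeault cohomology and harmonic forms}\label{sec:facts}
We need three classical facts.

\smallskip\noindent\textbf{(A)}
The sheaf $\mathcal A^{0,q}$ of smooth $(0,q)$-forms is flat over
$\mathcal O_X$ \cite[Ch.~VI]{Mal66}. Hence, for $\cF$ coherent and
$\Omega\subset X$ open, the complex
$A^\bullet(\Omega,\cF)=\Gamma(\Omega,\mathcal A^{0,\bullet}\otimes_{\mathcal O_X}\cF)$
computes $H^\bullet(\Omega,\cF)$ and is an exact functor of $\cF$.

\smallskip\noindent\textbf{(B)}
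On a holomorphically convex manifold $S$, the natural topology on the
cohomology of a coherent sheaf is Hausdorff \cite[Lemma II.1]{Pri71}. Sheaf
morphisms induce continuous maps, and for a vector bundle this topology is
induced by the $C^\infty$ topology on Dolbeault forms. Serre duality
\cite{Ser55} then gives the following criterion, where $m=\dim S$. A smooth
$\dbar$-closed $F$-valued $(m,q)$-form $\gamma$ is exact if
$\int_S\xi\wedge\gamma=0$ for all smooth $\dbar$-closed $F^{-1}$-valued
$(0,m-q)$-forms $\xi$ with compact support. (By Hahn--Banach, a non-exact
$\gamma$ is detected by a closed current with compact support, and this
current is cohomologous, with compact supports, to a smooth form.)

\smallskip\noindent\textbf{(C)}
Let $(S,\omega)$ be a complete K\"ahler manifold of dimension $m$, and let
$\tilde h$ be a smooth metric on $F$ with semi-positive curvature. A
$\dbar$-closed $L^2$ form $\alpha$ of type $(m,q)$ is the orthogonal sum of
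a smooth harmonic form $u$ and an $L^2$ limit of forms $\dbar\gamma_k$, with
$\gamma_k$ smooth and compactly supported. Write $u=\omega^q\wedge v$ with
$v$ of type $(m-q,0)$, so that $v$ is a constant multiple of $*u$. The
equation $\dbar^*u=0$ and the Bochner--Kodaira--Nakano formula give
\[
 \partial_{\tilde h}v=0,\qquad \dbar v=0,\qquad
 \langle[\ii\Theta_{\tilde h}(F),\Lambda_\omega]u,u\rangle=0 ;
\]
see \cite[Ch.~VIII, \S\S3--4]{Dem} and \cite[\S2]{DPS01}. For a real
function $g$ one has
$\langle[\ii\partial g\wedge\dbar g,\Lambda_\omega]u,u\rangle
=(q!)^2|\partial g\wedge v|^2$ pointwise. So $\partial g\wedge v=0$ whenever
$\ii\Theta_{\tilde h}(F)\ge\ii\partial g\wedge\dbar g$.

\subsection{The weight filtration and residues}
Put $\cK=K_X(E)\otimes F$. Following \cite{Del71}, let
$\cW_\sigma\subset\cK$ be the sum of the subsheaves
$K_X(\sum_{j\in I}E_j)\otimes F$ over all $I$ with $|I|\le\sigma$ or
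$I\notin\Sigma$. Set $\cG_\sigma=\cW_\sigma/\cW_{\sigma-1}$ and
$\cQ_\sigma=\cK/\cW_{\sigma-1}$, so that we have exact sequences
\begin{equation}\label{eq:ses}
 0\longrightarrow\cG_\sigma\xrightarrow{\ \tau\ }\cQ_\sigma
 \longrightarrow\cQ_{\sigma+1}\longrightarrow0 .
\end{equation}
The sheaf $\cW_{-1}$ is $0$ in the first case and $K_X(D)\otimes F$ in the
second. Thus $\cQ_0=\cQ$ in both cases. Also $\cQ_{n+1}=0$.

A \emph{logarithmic form} on $E_I$ is an $F$-valued form of top holomorphic
degree that becomes smooth when multiplied by a local equation of
$\sum_{j\notin I}E_j$. We compute its $\dbar$ away from the poles. For
example, $A^q(X,\cK)$ is the space of logarithmic $(n,q)$-forms on $X$. The
residue along $E_j=\{z_j=0\}$ is given by
\[
 \Res_j\Big(\lambda'\wedge\frac{dz_j}{z_j}\Big)=\lambda'|_{z_j=0},
\]
where $\lambda'$ has no pole along $E_j$. It commutes with $\dbar$. Taking
the residues along the $E_j$, $j\in I$, in increasing order defines
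$\Res_I$, and $\Res_j\Res_I=\eps(I,j)\Res_{I\cup\{j\}}$ for a sign
$\eps(I,j)$. We write $\Res^\sigma=(\Res_I)_{I\in\Sigma_\sigma}$.

In local coordinates, $\cW_\sigma$ consists of the Laurent series in $\cK$
each of whose monomials has a set $I$ of poles with $|I|\le\sigma$ or
$I\notin\Sigma$. The map $\Res_I$ retains the monomials whose set of poles
contains $I$. Hence $\Res^\sigma$ kills $\cW_{\sigma-1}$ and identifies
\[
 \cG_\sigma=\bigoplus_{I\in\Sigma_\sigma}K_{E_I}\otimes F|_{E_I}.
\]
It therefore maps the resolution of $\cG_\sigma$ in (A) to the Dolbeault
resolution on the manifolds $E_I$, and we obtain:

\smallskip\noindent\textbf{(D)}
Every class in $H^q(\Omega,\cG_\sigma)$ is represented by some
$b\in A^q(\Omega,\cW_\sigma)$ with
$\dbar b\in A^{q+1}(\Omega,\cW_{\sigma-1})$. For any such $b$, the family
$\Res^\sigma b$ consists of smooth $\dbar$-closed forms and represents the
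same class.

\section{Holomorphic forms with the Takegoshi property}

From now on $(F,h)$ and $f$ are as in Theorem \ref{thm:U}. The second
equation below is the Takegoshi property of \cite{Tak95,CCM24}, written for
$v$ instead of $\omega^q\wedge v$. The third does for the zeros of $f$ what
the second does for the boundary of $X$.

\begin{definition}\label{def:flat}
A holomorphic $F$-valued $p$-form $v$ on an open subset of $E_I$ is
\emph{flat} if
\[
 \partial_hv=0,\qquad \partial\Phi\wedge v=0,\qquad \partial f\wedge v=0 .
\]
A \emph{cut-off function} on an open set $\Omega\subset X$ is a function
$\chi=\rho(\Phi,f)$ with compact support in $\Omega$, where $\rho\geq0$ is
smooth on $\mathbb R^2$.
\end{definition}

The pull-back of a flat form to $E_{I\cup\{j\}}$ is clearly flat. If
$h=e^{-\varphi}$ in a local frame, then $v^\dagger=\bar v\,e^{-\varphi}$ is
a globally defined $F^{-1}$-valued $(0,p)$-form. Conjugating the three
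equations shows that
\begin{equation}\label{eq:closed}
 \dbar(\chi v^\dagger)=0
 \qquad\text{for every flat $v$ and every cut-off function $\chi$.}
\end{equation}

The next statement is essentially due to Enoki and Takegoshi. The convex
weight in its proof is used in the same way in \cite{Mat22}.

\begin{prop}\label{prop:rep}
Let $S=E_I$ have dimension $m$, and let $0\le q\le m$. Every class in
$H^q(S,K_S\otimes F)$ contains a form $\omega^q\wedge v$, where $v$ is a
flat $(m-q)$-form on $S$.
\end{prop}

\begin{proof}
Let $\alpha$ be a smooth representative. Choose a smooth increasing
function $\kappa$ with $\kappa''\ge1$ that grows so fast that $\alpha$ is
$L^2$ for $\omega$ and $\tilde h=he^{-f-\kappa(\Phi)}$. By \eqref{eq:f},
\[
 \ii\Theta_{\tilde h}(F)\ \ge\
 \ii\,\partial f\wedge\dbar f+\ii\,\partial\Phi\wedge\dbar\Phi .
\]
Let $u=\omega^q\wedge v$ be the harmonic part of $\alpha$. By (C), $v$ is
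holomorphic and $\partial f\wedge v=\partial\Phi\wedge v=0$. It follows that
$\partial_hv=\partial_{\tilde h}v=0$, so $v$ is flat. Finally, the smooth
form $\alpha-u$ is an $L^2$ limit of exact forms, so it is exact by the
criterion in (B).
\end{proof}

\section{Residue formula and restriction of flat forms}

Fix $\sigma$ and $q$ with $0\le q\le n-\sigma$, and put $p=n-\sigma-q$. For
$\Omega\subset X$ open and $k\in\{\sigma,\sigma+1\}$, let $V_k(\Omega)$ be
the space of families $v=(v_I)_{I\in\Sigma_k}$ of flat $p$-forms on the
manifolds $E_I\cap\Omega$. For $v\in V_\sigma(\Omega)$, let
$[v]\in H^q(\Omega,\cG_\sigma)$ be the class of $\omega^q\wedge v$. Define
\[
 R\colon V_\sigma(\Omega)\to V_{\sigma+1}(\Omega),\qquad
 (Rv)_J=\sum_{I\in\Sigma_\sigma,\ I\cup\{j\}=J}\eps(I,j)\,v_I|_{E_J}.
\]
For $v\in V_k(\Omega)$, a family $\gamma=(\gamma_I)_{I\in\Sigma_k}$ of
logarithmic $(n-k,n-k-p)$-forms, and a cut-off function $\chi$ on $\Omega$,
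put
\[
 \langle\gamma,v\rangle_\chi=(-\ii)^{p^2}\sum_{I\in\Sigma_k}
 \int_{E_I}\chi\,v_I^\dagger\wedge\gamma_I .
\]
Then $(u,v)_\chi=\langle\omega^{n-k-p}\wedge u,v\rangle_\chi$ is $(n-k-p)!$
times the $L^2$ inner product with weight $\chi$. We write $\|\cdot\|_\chi$
for its seminorm. If $q=0$, then $V_{\sigma+1}(\Omega)=0$ by degree, and the
statements of this section are trivial.

\subsection{The residue formula}

\begin{lemma}\label{lem:cauchy}
Let $I\in\Sigma_\sigma$. Let $v$ be a flat $p$-form and $\lambda$ a
logarithmic $(n-\sigma,q-1)$-form on $S=E_I\cap\Omega$. For every cut-off
function $\chi$ on $\Omega$,
\[
 \int_S\chi\,v^\dagger\wedge\dbar\lambda
 =c\sum_{j\notin I}\int_{S\cap E_j}\chi\,v^\dagger\wedge\Res_j\lambda,
 \qquad c=(-1)^{p+1}2\pi\ii .
\]
\end{lemma}

\begin{proof}
The form $\eta=\chi v^\dagger\wedge\lambda$ has type
$(n-\sigma,n-\sigma-1)$, compact support and logarithmic poles. For any
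such form,
\begin{equation}\label{eq:cauchy}
 \int_S\dbar\eta=-2\pi\ii\sum_{j\notin I}\int_{S\cap E_j}\Res_j\eta .
\end{equation}
Indeed, after a partition of unity this is the Cauchy--Pompeiu formula
$\int_{\mathbb C}\dbar g\wedge dz/z=-2\pi\ii\,g(0)$, applied in one variable
at a time. By \eqref{eq:closed} we have
$\dbar\eta=(-1)^p\chi v^\dagger\wedge\dbar\lambda$, and the lemma follows.
\end{proof}

Taking $\lambda$ without poles shows that, for smooth closed $\gamma$, the
number $\langle\gamma,v\rangle_\chi$ depends only on the cohomology class of
$\gamma$. Applying the lemma to the forms $\Res_I\lambda$ and summing over
$I\in\Sigma_\sigma$ gives
\begin{equation}\label{eq:res}
 \langle\Res^\sigma\dbar\lambda,v\rangle_\chi
 =c\,\langle\Res^{\sigma+1}\lambda,Rv\rangle_\chi
 \qquad\text{for }\lambda\in A^{q-1}(\Omega,\cK),\ v\in V_\sigma(\Omega).
\end{equation}

\subsection{The restriction map and its adjoint}

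\begin{prop}\label{prop:R}
Let $\chi$ be a cut-off function on $X$.
\begin{enumerate}
\item[(i)] There is a constant $C_\chi$ such that
$\|Rv\|_\chi\le C_\chi\|v\|_\chi$ for all $v\in V_\sigma(X)$.
\item[(ii)] For each $w\in V_{\sigma+1}(X)$ there is $w^*\in V_\sigma(X)$
such that $\tau[w^*]=0$ and $(w^*,v)_\chi=(w,Rv)_\chi$ for all
$v\in V_\sigma(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $I\in\Sigma_\sigma$ and $j\notin I$. Give $\mathcal O(E_j)$ a smooth
metric with curvature $\Theta_j$, and let $t_j$ be its canonical section.
The logarithmic form
$\lambda=\omega^{q-1}\wedge v_I\wedge\partial\log|t_j|^2$ has a pole only
along $E_j$. Its residue there is the pull-back of $\omega^{q-1}\wedge v_I$,
and $\dbar\lambda=\pm\,\omega^{q-1}\wedge v_I\wedge\Theta_j$. Lemma
\ref{lem:cauchy} gives
\[
 2\pi\,\Big|\int_{E_I\cap E_j}\chi\,v_I^\dagger\wedge\omega^{q-1}\wedge v_I\Big|
 =\Big|\int_{E_I}\chi\,v_I^\dagger\wedge\omega^{q-1}\wedge v_I\wedge\Theta_j\Big| .
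\]
The left side is a positive constant times the squared weighted norm of the
pull-back of $v_I$. The right side is at most a constant times
$\|v\|_\chi^2$, because $\Theta_j$ is bounded on the support of $\chi$.

(ii) By (D), the class of $c^{-1}\omega^{q-1}\wedge w$ in
$H^{q-1}(X,\cG_{\sigma+1})$ is represented by some
$\lambda\in A^{q-1}(X,\cW_{\sigma+1})$ with
$\dbar\lambda\in A^q(X,\cW_\sigma)$. The form $\dbar\lambda$ defines a class
in $H^q(X,\cG_\sigma)$ that is killed by $\tau$. By Proposition
\ref{prop:rep}, this class is $[w^*]$ for some $w^*\in V_\sigma(X)$. Now (D)
and \eqref{eq:res} give
\[
 (w^*,v)_\chi=\langle\Res^\sigma\dbar\lambda,v\rangle_\chi
 =c\,\langle\Res^{\sigma+1}\lambda,Rv\rangle_\chi=(w,Rv)_\chi .\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\subsection{Injectivity of restriction}

\begin{proof}[Proof of Theorem \ref{thm:U}]
We prove the assertion for every $\cQ_\sigma$ by descending induction on
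$\sigma$. It is trivial for $\cQ_{n+1}=0$, and $\cQ_0=\cQ$.

\begin{step}[Reduction to the centers of codimension $\sigma$]
Let $\beta\in H^q(X,\cQ_\sigma)$ vanish on $U$. By induction, its image in
$H^q(X,\cQ_{\sigma+1})$ is zero after shrinking. By \eqref{eq:ses}, $\beta$
then comes from $H^q(X,\cG_\sigma)$. This group is zero unless
$q\le n-\sigma$, in which case Proposition \ref{prop:rep} gives
$u\in V_\sigma(X)$ with $\beta=\tau[u]$. We will show that $\beta|_{X'}=0$.
\end{step}

\begin{step}[A representative $v$ with $Rv=0$]
Fix a cut-off function $\chi$ that depends only on $\Phi$ and has
$\{\chi>0\}=X'$. We work in the Hilbert space of families of $F$-valued
$(p,0)$-forms on the $E_I\cap X'$ with norm $\|\cdot\|_\chi$. Let
\[
 N=\{u'\in V_\sigma(X):\tau[u']=0\},
\]
and let $v$ be the orthogonal projection of $u$ to $N^\perp$. Then
$v=\lim v_k$ with $v_k\in u+N$. Since the $v_k$ are holomorphic, they
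converge with all derivatives on compact subsets of $X'$. Hence
$v\in V_\sigma(X')$. Since $\tau[v_k]=\beta$ for all $k$, and
$H^q(X',\cQ_\sigma)$ is Hausdorff by (B), we get
\[
 \tau[v]=\beta|_{X'} .
\]
By Proposition \ref{prop:R}(i), the sequence $Rv_k$ is Cauchy for
$\|\cdot\|_\chi$, and its limit must be the pointwise limit $Rv$. For
$w\in V_{\sigma+1}(X)$, Proposition \ref{prop:R}(ii) gives $w^*\in N$ with
\[
 (w,Rv)_\chi=\lim_k(w,Rv_k)_\chi=\lim_k(w^*,v_k)_\chi=(w^*,v)_\chi=0 .
\]
Taking $w=Rv_l$ and letting $l\to\infty$, we find that $Rv=0$ on $X'$.
\end{step}

\begin{step}[Vanishing of $v$]
Represent $[v]$ by $b\in A^q(X',\cW_\sigma)$ as in (D). The class $\tau[v]$
vanishes on $\Omega=X'\cap U$, so
$b-\dbar\lambda\in A^q(\Omega,\cW_{\sigma-1})$ for some
$\lambda\in A^{q-1}(\Omega,\cK)$ (with $\lambda=0$ if $q=0$). For every
cut-off function $\chi'$ on $\Omega$, formula \eqref{eq:res} gives
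\[
 \|v\|_{\chi'}^2=\langle\Res^\sigma b,v\rangle_{\chi'}
 =\langle\Res^\sigma\dbar\lambda,v\rangle_{\chi'}
 =c\,\langle\Res^{\sigma+1}\lambda,Rv\rangle_{\chi'}=0 .
\]
Since $\Omega=\{\Phi<2,\ f\ne0\}$, we can choose $\chi'$ positive at any
given point of $\Omega$. So $v=0$ on $\Omega$. As $U$ is dense in each $E_I$
with $I\in\Sigma$, we get $v=0$ on $X'$, and therefore
$\beta|_{X'}=0$.\qedhere
\end{step}
\end{proof}

\subsection{Injectivity for $(X,D)$ and $(Y,D_Y)$}\label{sec:main}

\begin{proof}[Proof of Theorems \ref{thm:X} and \ref{thm:Y}]
After shrinking, a germ in the kernel of $\otimes s$ is represented by
$\beta\in H^q(X,\cQ)$ with $s\beta=0$. Put $h=h_F$ and $f=|s|^2_{h_M}$.
Multiplying $s$ by a small constant, we may assume that
$f\le\min(1,1/C)$. On $U=\{s\neq0\}$, the inequalities \eqref{eq:curv} give
\[
 \ddb f=-f\,\ii\Theta_{h_M}(M)+f^{-1}\,\ii\,\partial f\wedge\dbar f
 \ \ge\ -\ii\Theta_{h}(F)+\ii\,\partial f\wedge\dbar f .
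\]
At a zero of $f$ we have $df=0$ and $\ddb f\ge0$, since $f\ge0$. So
\eqref{eq:f} holds on $X$. The set $U$ is dense in every lc center by the
assumption on $s$. Over $U$, multiplication by $s$ is an isomorphism of
sheaves, so $\beta|_U=0$. By Theorem \ref{thm:U}, the germ of $\beta$ is
zero.
\end{proof}

\subsection{Injectivity with singular metrics}\label{sec:singular}
We finish with the version for metrics with snc analytic singularities, in
the configuration used in \cite{CCM24}. As before, $(E,\cQ)$ is either
$(D,\,K_X\otimes D\otimes F)$ or $(Y+D,\,K_Y\otimes D_Y\otimes F_Y)$.

\begin{thm}[Injectivity with multiplier ideal sheaves]\label{thm:sing}
Let $P=\sum_kP_k$ be a divisor such that $E+P$ is reduced and snc, and let
$w_k$ be a local equation of $P_k$. Suppose that the local weights of $h_F$
and $h_M$ are $\sum a_k\log|w_k|^2$ and $\sum b_k\log|w_k|^2$ up to smooth
functions, with real $a_k,b_k\ge0$, and that \eqref{eq:curv} holds on
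$X\setminus P$. If $s\in H^0(X,M)$ does not vanish identically on any lc
center of $(X,E)$ and $|s|_{h_M}$ is locally bounded, then for all $q\ge0$
the map
\[
 \otimes s\colon R^q\pi_*\big(\cQ\otimes\cI(h_F)\big)\longrightarrow
 R^q\pi_*\big(\cQ\otimes M\otimes\cI(h_Fh_M)\big)
\]
is injective.
\end{thm}

In the second case, tensoring with a multiplier ideal $\cI$ is the same as
tensoring with $\cI/(\cI\cdot\cI_Y)$, which is the notation of \cite{CCM24}.

\begin{proof}
The sheaf $L=F\otimes\cI(h_F)=F(-\sum\lfloor a_k\rfloor P_k)$ is a line
bundle. The metric induced on it by $h_F$ is $h=h_0e^{-g}$, where $h_0$ is
smooth and $g$ is locally $\sum(a_k-\lfloor a_k\rfloor)\log|w_k|^2$ plus a
smooth function.

Up to a smooth positive factor, $f=|s|_{h_M}^2$ is locally
$|s_0|^2\prod|w_k|^{2c_k}$, with $s_0$ holomorphic and $c_k\ge0$. So $f$ is
continuous on $X$, and smooth both on $X\setminus P$ and on $U=\{f>0\}$. The
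set $U$ contains $\{s\ne0\}$. On $U$, the weight of $h_M$ is $\log|s|^2$
plus a smooth function, so $\otimes s$ maps $\cI(h_F)$ isomorphically onto
$M\otimes\cI(h_Fh_M)$ there. After rescaling $s$, inequality \eqref{eq:f}
holds on $X\setminus P$, as in Section \ref{sec:main}. It therefore suffices
to carry out the proof of Theorem \ref{thm:U} for $(L,h)$ and this $f$.

Call a holomorphic $L$-valued form on an open subset of $E_I$ flat if the
equations of Definition \ref{def:flat} hold outside $P$. The cut-off
functions used in the proof depend on $\Phi$ alone or are supported in $U$,
so they are smooth. All the integrals converge, because $E+P$ is snc and the
coefficients of $g$ are less than $1$. Since $g$ is locally bounded above,
$L^2$ convergence of holomorphic forms still implies locally uniform
convergence. Only Lemma \ref{lem:cauchy} and Proposition \ref{prop:rep} need
a further argument.

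\smallskip\noindent\emph{Lemma \ref{lem:cauchy}.}
The equation $\partial_hv=0$ says that $\partial g\wedge v=\partial_{h_0}v$,
which is a smooth form (compare \cite[\S2.1]{CP23}). Let $\vartheta$ be a
smooth function equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$.
The form $\xi_\nu=\vartheta(g/\nu)\chi v^\dagger$ is smooth with compact
support, and
\[
 \dbar\xi_\nu=\nu^{-1}\vartheta'(g/\nu)\,\chi\,(\partial_{h_0}v)^\dagger
 =O(\nu^{-1}e^{-g}).
\]
Apply \eqref{eq:cauchy} to $\xi_\nu\wedge\lambda$ and let $\nu\to\infty$.
The lemma follows by dominated convergence.

\smallskip\noindent\emph{Proposition \ref{prop:rep}.}
We approximate $\omega$ by complete metrics, as in \cite{DPS01}. Let $e_k$
be the canonical section of $\mathcal O(P_k)$, with a smooth metric scaled
so that $|e_k|<1/2$ on $X$. For large $A$, the form
\[
 \omega_P=A\omega_0-\sum_k\ddb\log(-\log|e_k|^2)
\]
is a K\"ahler metric of Poincar\'e type along $P$. The coefficients of all
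its powers are locally integrable on $S=E_I$, and
$\omega_\eps=\omega+\eps\omega_P$ is complete on $S\setminus P$ for
$\eps>0$.

Choose $\alpha$ and $\tilde h$ as before, and let $\|\cdot\|_\eps$ be the
$L^2$ norm for $\omega_\eps$ and $\tilde h$. As $\eps$ grows, this norm
decreases on $(m,q)$-forms and increases on $(m-q,0)$-forms
\cite[\S2]{DPS01}. By (C), the harmonic part of $\alpha$ on
$(S\setminus P,\omega_\eps)$ is $u_\eps=\omega_\eps^q\wedge v_\eps$, where
$v_\eps$ is flat on $S\setminus P$ and
\[
 q!\,\|v_\eps\|_0\le q!\,\|v_\eps\|_\eps=\|u_\eps\|_\eps
 \le\|\alpha\|_\eps\le\|\alpha\|_0 .
\]
So $v_\eps$ extends holomorphically across $P$. By Montel's theorem, it
converges locally uniformly on $S$ to a flat form $v$ along some sequence
$\eps\to0$.

Let $\xi$ be a test form as in (B). It is $L^2$ for $\omega_\eps$ and
$\tilde h^{-1}$, because it is bounded and its support has finite volume.
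By (C), $\alpha-u_\eps$ is an $L^2$ limit of forms $\dbar\gamma_k$ with
$\gamma_k$ compactly supported in $S\setminus P$. Hence
\[
 \int_S\xi\wedge\alpha=\int_S\xi\wedge\omega_\eps^q\wedge v_\eps
 \ \longrightarrow\ \int_S\xi\wedge\omega^q\wedge v ,
\]
where we use that $\omega_\eps^q\to\omega^q$ in $L^1_{\mathrm{loc}}(S)$. By
(B), the form $\alpha-\omega^q\wedge v$ is exact.
\end{proof}

\begin{thebibliography}{CCM24}

\bibitem[Amb03]{Amb03}
F.~Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math.
\textbf{240} (2003), 214--233.

\bibitem[Amb14]{Amb14}
F.~Ambro, \emph{An injectivity theorem}, Compos. Math. \textbf{150} (2014),
999--1023.

\bibitem[CP23]{CP23}
J.~Cao and M.~P\u aun, \emph{$\partial\bar\partial$-lemmas and a conjecture
of O.~Fujino}, arXiv:2303.16239.

\bibitem[CC23]{CC23}
T.~O.~M.~Chan and Y.-J.~Choi, \emph{On an injectivity theorem for
log-canonical pairs with analytic adjoint ideal sheaves}, Trans. Amer. Math.
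Soc. \textbf{376} (2023); arXiv:2205.06954.

\bibitem[CCM23]{CCM23}
T.~O.~M.~Chan, Y.-J.~Choi and S.~Matsumura, \emph{An injectivity theorem on
snc compact K\"ahler spaces: an application of the theory of harmonic
integrals on log-canonical centers via adjoint ideal sheaves},
arXiv:2307.12025.

\bibitem[CCM24]{CCM24}
T.~O.~M.~Chan, Y.-J.~Choi and S.~Matsumura, \emph{Injectivity theorems for
higher direct images under proper K\"ahler morphisms on snc spaces},
arXiv:2409.14100.

\bibitem[Del71]{Del71}
P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40}
(1971), 5--57.

\bibitem[Dem]{Dem}
J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online
book, 2012.

\bibitem[DPS01]{DPS01}
J.-P.~Demailly, T.~Peternell and M.~Schneider, \emph{Pseudo-effective line
bundles on compact K\"ahler manifolds}, Internat. J. Math. \textbf{12}
(2001), 689--741.

\bibitem[Eno93]{Eno93}
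I.~Enoki, \emph{Kawamata--Viehweg vanishing theorem for compact K\"ahler
manifolds}, Einstein metrics and Yang--Mills connections (Sanda, 1990),
Lecture Notes in Pure and Appl. Math. 145, Dekker, 1993, 59--68.

\bibitem[EV92]{EV92}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV
Seminar 20, Birkh\"auser, 1992.

\bibitem[Fuj11]{Fuj11}
O.~Fujino, \emph{Fundamental theorems for the log minimal model program},
Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[Fuj13]{Fuj13}
O.~Fujino, \emph{A transcendental approach to Koll\'ar's injectivity theorem
II}, J. Reine Angew. Math. \textbf{681} (2013), 149--174.

\bibitem[Fuj17]{Fuj17}
O.~Fujino, \emph{On semipositivity, injectivity and vanishing theorems},
Hodge theory and $L^2$-analysis, Adv. Lect. Math. 39, Int. Press, 2017,
245--282.

\bibitem[Kol86]{Kol86}
J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of
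Math. \textbf{123} (1986), 11--42.

\bibitem[Mal66]{Mal66}
B.~Malgrange, \emph{Ideals of differentiable functions}, Oxford University
Press, 1966.

\bibitem[Mat19]{Mat19}
S.~Matsumura, \emph{A transcendental approach to injectivity theorem for log
canonical pairs}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{19} (2019),
311--334.

\bibitem[Mat22]{Mat22}
S.~Matsumura, \emph{Injectivity theorems with multiplier ideal sheaves for
higher direct images under K\"ahler morphisms}, Algebr. Geom. \textbf{9}
(2022), 122--158.

\bibitem[Pri71]{Pri71}
D.~Prill, \emph{The divisor class groups of some rings of holomorphic
functions}, Math. Z. \textbf{121} (1971), 58--80.

\bibitem[Ser55]{Ser55}
J.-P.~Serre, \emph{Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv.
\textbf{29} (1955), 9--26.

\bibitem[Tak95]{Tak95}
K.~Takegoshi, \emph{Higher direct images of canonical sheaves tensorized
with semi-positive vector bundles by proper K\"ahler morphisms}, Math. Ann.
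\textbf{303} (1995), 389--416.

\bibitem[Wu19]{Wu19}
X.~Wu, \emph{On the hard Lefschetz theorem for pseudoeffective line
bundles}, arXiv:1911.13253.

\end{thebibliography}

\end{document}
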